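\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}

\title[Rational curves and the Gromov width]{Free and singular rational curves and the Gromov width of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonala and Cupit-Foutou bounded the Gromov width of a uniruled projective manifold by the area of a minimal rational curve. We prove that, on any compact K\"ahler manifold, half the area of a singular very free rational curve is also an upper bound. This can improve their estimate by a factor arbitrarily close to $2$. We also replace the ball in their theorem by a smaller ellipsoid, and by several ellipsoids when the curve passes through several general points. These bounds come from a sequence of symplectic capacities, which we compute for all compact K\"ahler manifolds.
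\end{abstract}

\maketitle

\section{Introduction}

Let $E(a_1,\dots,a_n)=\{z\in\CC^n:\sum_l\pi|z_l|^2/a_l<1\}$ and $B(a)=E(a,\dots,a)$. For a symplectic manifold $(X,\omega)$ of dimension $2n$, the Gromov width is the number
$$
w_G(X,\omega)=\sup\{a: B(a)\text{ has a symplectic embedding into }X\}.
$$
Apart from the volume, the main source of upper bounds for it is Gromov's method of holomorphic curves \cite{Gro85}. In this way, Bonala and Cupit-Foutou \cite[Theorem 1.1]{BCF} proved that
\begin{equation}\label{eq:BCF}
w_G(X,\omega)\leq\int_C\omega
\end{equation}
whenever $X$ is projective, $\omega$ is K\"ahler and $C$ is a minimal rational curve. The best such bound is attained on many varieties; see \cite{HLS,BS,Ito} and the discussion in \cite{BCF}, whose authors add that they know of no better bound coming from Gromov--Witten invariants.

In this article we strengthen both sides of \eqref{eq:BCF}. All our K\"ahler manifolds are connected and have complex dimension $n\geq2$. A \emph{rational curve} $C\subset X$ is reduced and irreducible. Let $u:\PP^1\to X$ be its normalization and $N_u=u^*T_X/du(T_{\PP^1})$ its normal sheaf. The curve is \emph{free} if $u^*T_X$ is nef, \emph{very free} if $u^*T_X$ is ample, and \emph{$m$-free} if $H^1(N_u(-m))=0$. Thus $1$-free means free, and a rational curve through $m$ general points is $m$-free. We write $c_1(C)=-K_X\cdot C$.

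Our first result lowers the right hand side of \eqref{eq:BCF}.

\begin{theorem}\label{thm:width}
Let $(X,\omega)$ be a compact K\"ahler manifold and $C\subset X$ a rational curve.
\begin{enumerate}
\item If $C$ is free, then $w_G(X,\omega)\leq\int_C\omega$.
\item If $C$ is very free and has a singular point, then
$$
w_G(X,\omega)\leq\frac12\int_C\omega .
$$
\end{enumerate}
\end{theorem}

The first assertion is \eqref{eq:BCF} without projectivity. In every dimension, there are manifolds on which the second one is smaller than both the volume bound and all the bounds \eqref{eq:BCF}. The gain tends to a factor $2$ as $n$ grows; see Example~\ref{ex:half}.

Our second result replaces the ball by other domains.

\begin{theorem}\label{thm:ellipsoids}
Let $(X,\omega)$ be a compact K\"ahler manifold, $C\subset X$ an $m$-free rational curve, and $k_1,\dots,k_m$ positive integers with
\begin{equation}\label{eq:index}
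\sum_{i=1}^m(k_i+n-2)\leq c_1(C)+n-3 .
\end{equation}
If the disjoint union of the ellipsoids $E(a_i/k_i,a_i,\dots,a_i)$ embeds symplectically into $X$, then
$$
a_1+\dots+a_m\leq\int_C\omega .
$$
\end{theorem}

By Riemann--Roch, \eqref{eq:index} always holds for $k_1=\dots=k_m=1$, so we obtain an obstruction to ball packings. For $m=1$, the theorem says that \eqref{eq:BCF} remains true when the first axis of the ball is shrunk from $a$ to $a/(c_1(C)-1)$. The curve need not be minimal.

Theorem~\ref{thm:ellipsoids} is a special case of an inequality for capacities $w_G\leq w_1\leq w_2\leq\cdots$, which are variants of those of McDuff and Siegel \cite{MS24}; see Definition~\ref{def:wk}. For these capacities the bounds given by free curves are optimal. Set
$$
\ell_k(X,\omega)=\min\Big\{\sum_s\int_{C_s}\omega:\ C_1,C_2,\dots\text{ free rational curves},\ \sum_s\big(c_1(C_s)-1\big)\geq k\Big\}.
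$$
Repetitions are allowed, and $\ell_k=\infty$ if $X$ has no free curve.

\begin{theorem}\label{thm:exact}
Let $(X,\omega)$ be a compact K\"ahler manifold and $U\subset X$ the complement of a proper analytic subset. Then, for all $k\geq1$,
$$
w_k(U,\omega)=w_k(X,\omega)=\ell_k(X,\omega).
$$
\end{theorem}

In particular, if a dense Zariski open subset of a compact K\"ahler manifold $Y$ embeds symplectically into $X$ and $\dim Y=\dim X$, then $\ell_k(Y)\leq\ell_k(X)$. Inequality \eqref{eq:BCF} is the case $Y=\PP^n$, $k=1$.

On toric manifolds, our bounds take a combinatorial form. Let $\Sigma$ be the fan of $X$ in the lattice $N$, let $\eta_\rho$ be the primitive generators of its rays, and write $[\omega]=\sum_\rho\kappa_\rho[D_\rho]$. Let $\kappa:N_{\mathbb R}\to\mathbb R$ be linear on each cone, with $\kappa(\eta_\rho)=\kappa_\rho$.

\begin{theorem}\label{thm:toric}
Let $(X,\omega)$ be a compact K\"ahler toric manifold, and let $v_0,\dots,v_r\in N\setminus\{0\}$ have sum zero.
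\begin{enumerate}
\item Suppose that $r=n$, that the $v_j$ span $N_{\mathbb R}$, and that $\sum_jt_jv_j\in N$ for some real numbers $t_j$ which are pairwise distinct modulo $\ZZ$. Then $w_G(X,\omega)\leq\frac12\sum_j\kappa(v_j)$.
\item Suppose that the list $(v_j)$ contains $m-1$ disjoint bases of $N_{\mathbb R}$. If $B(a_1),\dots,B(a_m)$ embed disjointly into $X$, then $\sum_ia_i\leq\sum_j\kappa(v_j)$.
\end{enumerate}
\end{theorem}

The case $m=1$ of the second assertion is the bound of \cite[Theorem 1.2]{BCF}.

Theorems~\ref{thm:ellipsoids} and~\ref{thm:exact} are proved in Section~\ref{sec:capacities}, and Theorem~\ref{thm:width} in Section~\ref{sec:singular}. Section~\ref{sec:toric} treats toric manifolds and compares our results with earlier work. It ends with the analogue of Theorem~\ref{thm:width} for points of multiplicity at least three, which we leave open.

\section{Upper bounds for the capacities of K\"ahler manifolds}\label{sec:capacities}

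As in \cite{BCF}, we follow the idea of Koll\'ar and Ruan \cite{Kol98,Ruan}: a curve of least area cannot degenerate, so it is counted positively. We apply it to curves which have prescribed contact with local hypersurfaces. Such constraints were introduced by Cieliebak and Mohnke \cite{CM}, and counted on semipositive manifolds by McDuff and Siegel \cite{MS21}. Since we do not assume semipositivity, we first represent them by cohomology classes. We then study free curves, and finally prove the two theorems.

\subsection{Virtual classes and contact orders}

In this subsection, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$. Almost complex structures are $\omega$-tame, stable maps have genus $0$, and cohomology is \v Cech cohomology with rational coefficients. A \emph{chart} for $J$ at $x$ is a system $\zeta=(\zeta_1,\dots,\zeta_n)$ of $J$-holomorphic coordinates centred at $x$. A \emph{datum} consists of a structure $J$, distinct points $x_1,\dots,x_m$, and a chart at each of them. The first coordinate of the chart at $x_i$ is denoted by $f_i$.

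\begin{lemma}\label{lem:path}
Given two data with $m$ points, one can move the first by a Hamiltonian diffeomorphism so that they are joined by a smooth path of data with fixed points $x_i$.
\end{lemma}

\begin{proof}
Hamiltonian diffeomorphisms act $m$-transitively, so we may assume that the points agree. In Darboux coordinates at $x_i$, the path $\zeta(tz)/t$ joins a chart to its linear part. The linear charts inducing tame structures form a $GL_n(\CC)$-bundle over a contractible space. So there are paths of charts, and they define paths of tame structures near the $x_i$. These extend to $X$ with the given endpoints, since the space of tame linear structures is contractible.
\end{proof}

For $A\neq0$ in $H_2(X,\ZZ)$, let $\MM_{m,r}(A,J)$ be the compact space of stable $J$-holomorphic maps $u$ of class $A$ with $m+r$ marked points, the first $m$ of which satisfy $u(p_i)=x_i$. It has a virtual class of complex dimension
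$$
c_1(A)+n-3-(n-1)m+r .
$$
To evaluate it on a cohomology class, extend the class to a neighbourhood in the space of all stable maps, multiply by the pullback of the point class in $H^{2nm}(X^m,X^m\setminus\{(x_i)\})$, and apply the virtual class of \cite{AMS,HS}. We use two standard properties.
\begin{itemize}
\item[(V1)] Let $(J_t)$ be a smooth path. A cohomology class on the compact space $\bigcup_t\{t\}\times\MM_{m,r}(A,J_t)$ has the same value on the virtual classes at $t=0$ and $t=1$.
\item[(V2)] Let $J$ be integrable. Consider the simple maps with smooth domain and $H^1(u^*T_X)=0$, at which evaluation at $p_1,\dots,p_m$ is a submersion. They form a complex manifold, open in $\MM_{m,r}(A,J)$. On classes with compact support in this manifold, the virtual class is integration.
\end{itemize}
The \emph{localized Euler class} of a section of a complex orbibundle is the pullback of the Thom class. It is supported on the zero set.

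Let $(\Sigma,p,u)$ be a non-constant stable map with $u(p)=x$. The connected component $G$ of $u^{-1}(x)$ containing $p$ is either $\{p\}$ or a tree of constant components. The \emph{branches} at $p$ are the points at which non-constant components meet $G$. Since $\Sigma$ has genus $0$, each non-constant component carries at most one branch. If $h$ is holomorphic near $G$ and vanishes on $G$, we let $\ord h$ be the sum of its vanishing orders at the branches.

The spaces above are locally of the form $S/\Gamma$, where $\Gamma$ is finite and $S$ parametrizes a continuous family of stable maps. Consider such a family $(\Sigma_s,p,u_s)$ with one marked point. Let $h_s=f_s\circ u_s$, where $f_s$ is holomorphic near $x$, vanishes at $x$ and depends continuously on $s$. Fix $s_0\in S$, with $r$ branches. Choose distinct smooth points $q_1,\dots,q_d\neq p$ on non-constant components, varying continuously with $s$, so that $q_1,\dots,q_r$ lie on the $r$ components of $\Sigma_{s_0}$ carrying the branches. Let $\phi_a:\Sigma_s\to\PP^1$ be a map of degree one with $\phi_a(p)=0$ and $\phi_a(q_a)=\infty$, continuous in $s$. The second assertion below is a form of \cite[Lemma 7.2]{CM}.

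\begin{lemma}\label{lem:local}
For $s$ near $s_0$, the following hold.
\begin{enumerate}
\item Near $G_s$ we have $h_s=\sum_{a\leq r}g_{a,s}\circ\phi_a$, where the $g_{a,s}$ are holomorphic on a fixed disc, vanish at $0$ and depend continuously on $s$.
\item $\ord h_s\leq\ord h_{s_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho>0$ small and then $s$ close to $s_0$. The sets $\{|\phi_a|\geq\rho\}$, $a\leq r$, are disjoint, and their boundaries $\gamma_a$ are circles without nodes. The closure $R_s$ of the complement of these sets contains $G_s$ and is mapped into the chart. On $\gamma_a$, expand $h_s$ as a Laurent series in $\phi_a$, and let $g_{a,s}$ be the part with positive exponents. Then $h_s-\sum_ag_{a,s}\circ\phi_a$ extends holomorphically from $R_s$ to $\Sigma_s$. It vanishes at $p$, hence everywhere.

For (2), assume that the orders $j_a$ at the branches of $u_{s_0}$ are finite. For $\rho$ small and $s$ near $s_0$, the winding number of $h_s$ on $\gamma_a$ is $j_a$. A component carrying a branch of $u_s$ is non-constant, so it is not contained in $R_s$. It therefore meets $R_s$ in a domain bounded by some of the $\gamma_a$. Different components have different circles, and the argument principle gives the inequality.
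\end{proof}

\begin{proposition}\label{prop:class}
Let $\MM=\bigcup_t\{t\}\times\MM_{1,0}(A,J_t)$ for a path of data with one point, and let $Z_k\subset\MM$ be the closed set where $\ord(f\circ u)\geq k$. There is a class
$$
\tau_k\in H^{2k-2}(\MM,\MM\setminus Z_k)
$$
with the following property. On the open set where $p$ lies on a non-constant component, $\tau_k$ is the localized Euler class of the section $f\circ u$ of the jet bundle $\mathfrak m_p/\mathfrak m_p^k$.
\end{proposition}

\begin{proof}
We pull the class back from an algebraic model, using maps to projective space as in \cite{AMS}. Choose a symplectic form $\Omega$ with integral periods which tames all $J_t$. Put $d=\Omega(A)$ and fix $M\geq d+k$.

Let $\mathcal F$ be the space of one-pointed stable maps $F$ to $\PP^M$ of degree $d$, such that $F(p)=0\in\CC^M$ and the image of $F$ spans a $d$-plane. These maps have no automorphisms, so $\mathcal F$ is a smooth variety \cite{FP}. Let $V$ be the space of polynomials on $\CC^M$ of degree less than $k$ with no constant term. If $p$ lies on a non-constant component, then $F$ is an immersion at $p$. The map $V\to\mathfrak m_p/\mathfrak m_p^k$, $g\mapsto g\circ F$, is then onto. Its kernels form a vector bundle over an open subset of $\mathcal F$. Let $Y\subset\mathcal F\times V$ be the closure of this bundle. It is a subvariety of codimension $k-1$, and $\ord(g\circ F)\geq k$ on $Y$ by Lemma~\ref{lem:local}(2).

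Let $\mathcal Q$ be the space of isomorphism classes of triples $(u,F,g)$, where $u\in\MM$ and $F\in\mathcal F$ have the same pointed domain, $g\in V$, and:
\begin{itemize}
\item the degree of $F$ on each component is the $\Omega$-area of $u$ on it;
\item $g\circ F-f\circ u$ vanishes to order at least $k$ at each branch.
\end{itemize}
The pair $(u,F)$ carries the Gromov topology. The projections $\pi:\mathcal Q\to\MM$ and $\pi':\mathcal Q\to\mathcal F\times V$ satisfy $\pi'^{-1}(Y)\subset\pi^{-1}(Z_k)$.

We claim that, over every open subset of $\MM$, the map $\pi^*$ is an isomorphism in degrees at most $2k$. Work over $S/\Gamma$, and choose the points $q_a$ so that their number on each component is its $\Omega$-area. In genus $0$, a line bundle is determined by its degrees on the components. Hence the possible maps $F$ are, each exactly once,
$$
F=\frac{b\,\phi}{1+b_0\phi},\qquad\phi=(\phi_1,\dots,\phi_d)^T,
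$$
where $b_0$ is a row vector and $b$ is an $M\times d$ matrix of rank $d$. The pairs $(b_0,b)$ form a $2(M-d)$-connected manifold $P$. Using the left inverse $(b^*b)^{-1}b^*$, we can write $\phi_a=\psi_a\circ F$, with $\psi_a$ a fractional linear function which vanishes at $0$ and depends continuously on $(b_0,b)$. By Lemma~\ref{lem:local}(1), the Taylor polynomial of $\sum_ag_{a,s}\circ\psi_a$ is a permitted choice of $g$, continuous on $S\times P$. The permitted choices form an affine space. So the space of triples over any open $S'\subset S$ deformation retracts onto $S'\times P$. Taking $\Gamma$-invariants proves the claim locally, and the Leray spectral sequence proves it in general.

It follows that there is a unique $\tau_k\in H^{2k-2}(\MM,\MM\setminus Z_k)$ with $\pi^*\tau_k=\pi'^*[Y]$. Where $p$ lies on a non-constant component, $[Y]$ is the localized Euler class of the jet of $g\circ F$. On $\mathcal Q$ this jet equals that of $f\circ u$, which gives the stated property.
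\end{proof}

\subsection{Free curves}

In this subsection, $(X,\omega)$ is a compact K\"ahler manifold with its complex structure. We refer to \cite[Chapter II]{Kol} for the deformation theory of rational curves. The word \emph{general} means ``outside a set of measure zero''.

The reduced complex space $\mathrm{Hom}(\PP^1,X)$ is a countable union of manifolds. Apply Sard's theorem to the evaluation maps at $m$ variable points. If a rational curve passes through a general $m$-tuple of points, we find that $H^0(N_u)$ surjects onto the sum of the fibres at these points. Hence the curve is $m$-free.

Let $\mathbf j\in\ZZ^m_{\geq0}$ have support $I\neq\emptyset$. We call the pair $(C,\mathbf j)$ \emph{admissible} if $C$ is an $|I|$-free rational curve and
\begin{equation}\label{eq:admissible}
\sum_{i\in I}(j_i+n-2)\leq c_1(C)+n-3 .
\end{equation}
Equivalently, $C$ is $|I|$-free and $\sum_{i\in I}(j_i-1)\leq h^0(N_u(-|I|))$. Given a datum, consider the equations
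\begin{equation}\label{eq:contact}
u(p_i)=x_i,\qquad\ord_{p_i}(f_i\circ u)\geq j_i\qquad(i\in I)
\end{equation}
on spheres $u$ with marked points $p_i$. A solution is \emph{transverse} if $H^1(u^*T_X)=0$ and the linearization of these $\sum_{i\in I}(n+j_i-1)$ equations is onto.

\begin{lemma}\label{lem:exist}
Let $(C,\mathbf j)$ be admissible, with equality in \eqref{eq:admissible}. For some holomorphic charts, \eqref{eq:contact} has a transverse solution of class $[C]$.
\end{lemma}

\begin{proof}
Small deformations of the normalization $u$ are simple and $|I|$-free. We first show that one of them is an immersion. Write $u^*T_X=\bigoplus\OO(d_l)$ with $d_1\geq d_2\geq\dots\geq0$. If $d_2\geq1$, then the condition $dv(t)=0$ has codimension at least $2$ among pairs $(v,t)$ with $v$ near $u$. A general such $v$ is then an immersion. It remains to treat the case where $v^*T_X=\OO(d_1)\oplus\OO^{n-1}$ for all $v$ near $u$. The sections vanishing at $\infty$ are then tangent to the image. So the $d_1$-dimensional family of deformations fixing $u(\infty)$ consists of reparametrizations. Hence $d_1=2$ and $u$ is an immersion.

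Let then $u$ be an immersion. Choose points $p_i$ with distinct images $x_i$, and put $P=\sum_{i\in I}p_i$. We have $N_u(-P)=\bigoplus_l\OO(e_l)$ with $e_l\geq-1$ and $\sum_l(e_l+1)=\sum_i(j_i-1)$. Choose integers $n_{il}\geq0$ with $\sum_ln_{il}=j_i-1$ and $\sum_in_{il}=e_l+1$. Near $p_i$, take a coordinate $t$, trivialize the summands, and set
$$
\theta_i(\xi)=\sum_l\lambda^l\,t^{\,n_{i1}+\dots+n_{i,l-1}}\,\xi_l .
$$
Consider the map $H^0(N_u(-P))\to\bigoplus_i\CC[t]/(t^{j_i-1})$ defined by the $\theta_i$. For each $i$, group the coefficients into consecutive blocks of lengths $n_{il}$, and divide the $l$-th block by $\lambda^l$. As $\lambda\to\infty$, the map tends to the direct sum of the interpolation isomorphisms $H^0(\OO(e_l))\to\bigoplus_i\CC[t]/(t^{n_{il}})$. It is therefore an isomorphism for large $\lambda$.

After identifying $N_u(-P)$ with $N_u$ near $p_i$ by means of $t$, the form $\theta_i$ is a non-vanishing conormal field. Choose a coordinate function $f_i$ which vanishes on the branch of $u$ at $p_i$ and has differential $\theta_i$ along it. Evaluation at the variable points $p_i$ is a submersion, because $H^1(N_u(-P))=0$. The isomorphism above gives transversality for the remaining equations.
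\end{proof}

\begin{lemma}\label{lem:generic}
Fix $E>0$. Any datum for the complex structure of $X$ has arbitrarily small perturbations $(x_i,f_i)$ with the following property. Let $u$ be a simple sphere of area at most $E$ with image $C$, and let $u(p_i)=x_i$ for $i$ in a non-empty set $I$. Then the orders $j_i=\ord_{p_i}(f_i\circ u)$ are finite, the pair $(C,\mathbf j)$ is admissible, and $u$ is a transverse solution of \eqref{eq:contact}.
\end{lemma}

\begin{proof}
Since the curvature of $T_X$ is bounded, so is $h^0(u^*T_X)$ for spheres of area at most $E$. Hence the pairs $(u,p)$ form a complex space of some finite dimension $M$. The polynomials of degree at most $M$ in a chart restrict, on any non-constant germ of a curve, to a space of dimension greater than $M$. After adding a general small polynomial to $f_i$, the smooth hypersurface $D_i=\{f_i=0\}$ therefore contains no open piece of any of these spheres. This makes all orders finite.

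For each $I$ and $\mathbf j$, consider the tuples $(u,(p_i))$ such that $u$ meets $D_i$ at $p_i$ with order exactly $j_i$. They form a countable union of manifolds. Choose $(x_i)\in\prod_iD_i$ general, so that $(x_i)_{i\in I}$ is a regular value of the evaluation map on each of these manifolds.

Let $u$ be as in the statement and put $P=\sum_{i\in I}p_i$. Let $K\subset u^*T_X$ be the sheaf of fields $\xi$ such that $df_i(\xi)$ vanishes to order at least $j_i$ at $p_i$. It contains $du(T_{\PP^1}(-P))$, which is a subbundle near $P$, because $t\,\partial_t(f_i\circ u)$ has order exactly $j_i$. Put
$$
Q=K/du(T_{\PP^1}(-P)).
$$
This sheaf has rank $n-1$ and degree $c_1(C)-\sum j_i+|I|-2$. Its fibre at $p_i$ is $T_{x_i}D_i$. A first order deformation $(\xi,\dot p_i)$ preserving the contact orders gives a section of $Q$, represented by $\xi+du(\dot p_i\partial_t)$ near $p_i$ and by $\xi$ elsewhere. By the choice of the $x_i$, the map $H^0(Q)\to Q|_P$ is onto. So each line bundle summand of $Q$ has degree at least $|I|-1$, and
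$$
H^1(Q(-P))=0 .
$$
The map $Q\to N_u$ is generically an isomorphism, so $C$ is $|I|$-free. The inequality $\chi(Q(-P))\geq0$ is \eqref{eq:admissible}.

Finally, put $\widetilde N=u^*T_X/du(T_{\PP^1}(-P))$, and let $K'\subset K$ consist of the fields vanishing on $P$. The space $H^0(\widetilde N)$ is the tangent space to the moduli of marked spheres, and the linearization of \eqref{eq:contact} is the map $H^0(\widetilde N)\to u^*T_X/K'$. It is onto, by the exact sequence $0\to Q(-P)\to\widetilde N\to u^*T_X/K'\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ellipsoids}}

Given a datum, a \emph{configuration} is a finite family of non-constant $J$-holomorphic spheres, each of which has at most one chosen point over each $x_i$. Its \emph{contact vector} records, for each $i$, the sum of the orders of $f_i$ at the chosen points over $x_i$.

For a datum as in Lemma~\ref{lem:generic}, a configuration of area at most $E$ and contact vector $\mathbf j$ yields admissible pairs $(C_s,\mathbf j_s)$ with
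\begin{equation}\label{eq:split}
\sum_s\mathbf j_s\geq\mathbf j,\qquad\sum_s\int_{C_s}\omega\leq\text{area of the configuration}.
\end{equation}
Indeed, discard the spheres without chosen points, and replace each $e$-fold cover by $e$ copies of the underlying simple sphere.

\begin{theorem}\label{thm:curves}
Let $(X,\omega)$ be a compact K\"ahler manifold and $(C,\mathbf k)$ an admissible pair. For every datum with $m$ points and an arbitrary tame $J$, there is a configuration with contact vector at least $\mathbf k$ and area at most $\int_C\omega$.
\end{theorem}

\begin{proof}
Let $e(\mathbf k)\in(0,\infty]$ be the least area of a configuration, for the given datum, with contact vector at least $\mathbf k$. The function $e$ is monotone and subadditive. Suppose that some admissible pair satisfies $\int_C\omega<e(\mathbf k)$. By Gromov compactness, we can choose one for which $E=\int_C\omega$ is least. Forget the points outside the support of $\mathbf k$, and increase $\mathbf k$ until \eqref{eq:admissible} is an equality.

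Let $J_0$ be the complex structure of $X$. Take the charts of Lemma~\ref{lem:exist} and perturb them as in Lemma~\ref{lem:generic}. The transverse solution persists. Let $Z\subset\MM_{m,0}([C],J_0)$ be the set where $\ord(f_i\circ u)\geq k_i$ at $p_i$ for all $i$. It is compact and non-empty.

The non-constant components of an element of $Z$, with their branches, form a configuration. Take the pairs $(C_s,\mathbf j_s)$ of \eqref{eq:split}. Since
$$
\sum_s\int_{C_s}\omega\leq E<e(\mathbf k)\leq\sum_se(\mathbf j_s),
$$
one of them satisfies $\int_{C_s}\omega<e(\mathbf j_s)$. By minimality, its area is $E$. So the stable map has only one non-constant component, and this component is simple. The marked points have distinct images, so stability excludes constant components. By Lemma~\ref{lem:generic}, the contact vector is exactly $\mathbf k$ and the solution is transverse. Hence $Z$ is finite.

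Join this datum to the given one by Lemma~\ref{lem:path}. For each $i$, pull back the class $\tau_{k_i}$ by the map which forgets the other marked points. The product $\tau$ of these classes has degree $2\sum_i(k_i-1)$, which is the real virtual dimension. By Proposition~\ref{prop:class} and (V2), its value for $J_0$ is $\#Z>0$. By (V1), its value for $J$ is the same. So the support of $\tau$ meets $\MM_{m,0}([C],J)$. This gives $e(\mathbf k)\leq E$, a contradiction.
\end{proof}

The next definition is modelled on \cite{MS24}, and for $k=1$ on \cite[\S4.1]{Gro87}. A definition in the same spirit is attributed to Mikhalkin in \cite{MS24}.

\begin{definition}\label{def:wk}
Let $(W,\omega)$ be a symplectic manifold without boundary. Consider a tame $J$, a relatively compact open set $W'\subset W$, and a chart for $J$ at $x\in W'$ with first coordinate $f$. Take the infimum of the total area of finite families of proper non-constant $J$-holomorphic maps $u_s:\Sigma_s\to W'$, defined on connected open subsets of $\PP^1$, with points $z_s\in u_s^{-1}(x)$ such that
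$$
\sum_s\ord_{z_s}(f\circ u_s)\geq k .
$$
We define $w_k(W,\omega)$ as the supremum of these infima over all $J$, $W'$ and charts.
\end{definition}

Tame structures extend from compact sets, and proper curves restrict to proper curves in smaller open sets. So $w_k$ is monotone under symplectic embeddings between manifolds of equal dimension.

\begin{corollary}\label{cor:packing}
Let $C$ and $k_1,\dots,k_m$ be as in Theorem~\ref{thm:ellipsoids}. Disjoint non-empty open sets $W_1,\dots,W_m\subset X$ satisfy $\sum_iw_{k_i}(W_i)\leq\int_C\omega$.
\end{corollary}

\begin{proof}
For each $i$, make the choices of Definition~\ref{def:wk} on $W_i$. Take a tame $J$ on $X$ which agrees with the chosen structure on each $W_i'$, and apply Theorem~\ref{thm:curves}. Restrict each sphere to the component of the preimage of $W_i'$ which contains its chosen point over $x_i$. The total area of these restrictions is at most $\int_C\omega$.
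\end{proof}

Theorem~\ref{thm:ellipsoids} follows from this corollary and the next lemma, a weighted Lelong inequality. The case $k=1$ of the lemma also gives $w_G\leq w_1$.

\begin{lemma}
We have $w_k(E(a/k,a,\dots,a))\geq a$.
\end{lemma}

\begin{proof}
Use the standard complex structure and $f=z_1$ at the origin. Let $b<a$, and let $W'$ contain the closure of $E_b=E(b/k,b,\dots,b)$. Let $\varphi$ be the upper semicontinuous regularization of
$$
\sup\Big\{\sum_ly_l\Big(1+\log\frac{\pi|z_l|^2}{y_l}\Big):\ y\in\mathbb R^n_{\geq0},\ ky_1+y_2+\dots+y_n\geq b\Big\},
$$
where terms with $y_l=0$ are omitted. The function $\varphi$ is plurisubharmonic. The unconstrained maximum is attained at $y_l=\pi|z_l|^2$, so $\varphi=\pi|z|^2$ outside $E_b$. Near the origin,
$$
\varphi\leq b\max\big\{\tfrac1k\log\pi|z_1|^2,\ \log\pi|z_2|^2,\dots,\log\pi|z_n|^2\big\}+n .
$$
Let $u$ be a proper curve in $W'$, with $f\circ u$ of order $j$ at a point over $0$. The function $(\pi|z|^2-\varphi)\circ u$ has compact support. So the area of $u$ is the mass of the positive measure $\frac{i}{2\pi}\partial\bar\partial(\varphi\circ u)$. This measure has an atom of mass at least $b\min\{j/k,1\}$. A family of total order at least $k$ thus has area at least $b$.
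\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Monotonicity and Theorem~\ref{thm:curves}, applied to each curve $C_s$, give $w_k(U)\leq w_k(X)\leq\ell_k(X)$. For the converse we turn proper curves in $U$ into spheres. Let $(U_\nu)$ be an exhaustion of $U$ by relatively compact open sets, and let $f$ be the first coordinate of a holomorphic chart at $x\in U$.

\begin{lemma}\label{lem:limit}
Let $u_\nu:\Sigma_\nu\to U_\nu$ be proper non-constant holomorphic maps from connected open subsets of $\PP^1$, with areas tending to $E<\infty$. Suppose that $u_\nu(z_\nu)=x$ and $\ord_{z_\nu}(f\circ u_\nu)\geq j$. Then $X$ contains a configuration of area at most $E$ and contact at least $j$.
\end{lemma}

\begin{proof}
We use two theorems of Bishop \cite{Bis}: analytic cycles of bounded area have convergent subsequences, and an analytic curve of finite area in $U$ has analytic closure in $X$. After passing to a subsequence, the images of the $u_\nu$ converge to a cycle $\sum_\alpha m_\alpha Z_\alpha$ through $x$, of area at most $E$, where the $Z_\alpha$ are compact curves in $X$. The convergence holds in $U$, both as currents and in the local Hausdorff sense.

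Let $\widetilde Z$ be the normalization of $\bigcup Z_\alpha$. Choose a finite set $F\subset\widetilde Z$ which meets every component and contains the points over $x$, over the singular locus and over $X\setminus U$. Then $\widetilde Z\setminus F$ is a locally closed Stein submanifold of $U$. It therefore has a holomorphic tubular neighbourhood \cite{Siu}. Choose a small closed ball $B$ about $x$, and then small disjoint discs about the points of $F$. We arrange that the discs centred over $x$ map into the interior of $B$, and that the others map outside $B$. We also arrange that, on each disc of the first kind, $f$ vanishes either identically or only at the centre. Let $R$ be the complement of the open discs, and $\pi:T\to R$ a thin closed tube.

For large $\nu$, the map $\pi\circ u_\nu:u_\nu^{-1}(T)\to R$ is a branched covering, of degree $m_\alpha$ over the component corresponding to $Z_\alpha$. Fix such a $\nu$, and move $\partial R$ slightly so that it avoids the branch values. Each component $S_\beta$ of $u_\nu^{-1}(T)$ is a compact planar surface. Cap each of its boundary circles with a cyclic cover of the corresponding disc, branched at the centre. This gives holomorphic spheres $v_\beta$ in $X$, whose total area is that of the cycle.

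If $f$ vanishes identically on one of the discs over $x$, some $v_\beta$ has infinite contact and we are done. Otherwise, let $\Delta$ be the component of $\Sigma_\nu\setminus u_\nu^{-1}(T)$ containing $z_\nu$. The limit cycle meets $\partial B$ only in the interior of $T$, and so does $u_\nu$ for large $\nu$. Hence $\Delta$ is mapped into $B$ and is relatively compact. It is bounded by boundary circles of the $S_\beta$. No two of these belong to the same $S_\beta$, since every circle separates $\PP^1$. As the tube is thin, the winding number of $f\circ u_\nu$ on such a circle is the order of $f\circ v_\beta$ at the centre of its cap. By the argument principle on $\Delta$, these orders add up to at least $j$.
\end{proof}

Suppose now that $w_k(U)<E<\ell_k(X)$. Choose $x\in U$ and $f$ as in Lemma~\ref{lem:generic}. Each $U_\nu$ containing $x$ has a family of at most $k$ proper curves, of total order at least $k$ and total area at most $E$. Pass to a subsequence and apply Lemma~\ref{lem:limit} to each member. We obtain a configuration of contact at least $k$ and area at most $E$. For one point, admissibility reads $j\leq c_1(C)-1$. So \eqref{eq:split} gives $\ell_k(X)\leq E$, a contradiction. \qed

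\section{Upper bounds for the Gromov width from singular curves}\label{sec:singular}

The aim of this section is Theorem~\ref{thm:width}. We first define a count of curves with a double point at $x$, which vanishes if $X$ contains a large ball. For the complex structure, curves which are singular at $x$ need not be cut out transversally, even when $x$ is general. We therefore perturb the double point equation holomorphically before choosing a solution of least area.

\subsection{The double point number}

Fix a datum $(J,x,\zeta)$ with one point. The space $\MM_{1,1}(A,J)$ is the universal curve over $\MM_{1,0}(A,J)$. We write its elements as $(u,p,q)$, where $q$ is any point of the domain, and $q=p$ is allowed. Its complex virtual dimension is $c_1(A)-1$.

Let $\Lambda$ be the line orbibundle whose fibre at $(u,p,q)$ is the fibre of $\OO(-p)$ at $q$. On the open set where $u(q)$ lies in the chart, the functions $\zeta_l\circ u$ define a continuous section
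$$
\sigma=(\sigma_1,\dots,\sigma_n)\quad\text{of}\quad\Lambda^{\oplus n}.
$$
It vanishes exactly when $q\neq p$ and $u(q)=x$, or when $q=p$ and $du(p)=0$. Its zero set is compact. If $c_1(A)=n+1$, we let $\delta_A$ be the value of the localized Euler class of $\sigma$ on the virtual class. By Lemma~\ref{lem:path} and (V1), $\delta_A$ does not depend on the datum.

\begin{lemma}\label{lem:vanish}
If $c_1(A)=n+1$ and $\int_A\omega<2w_G(X,\omega)$, then $\delta_A=0$.
\end{lemma}

\begin{proof}
Embed the closure of a ball $B(a)$ with $2a>\int_A\omega$. Let $x$ be its centre, and take $J$ standard on the ball. At a zero of $\sigma$, the image cycle of $u$ has multiplicity at least $2$ at $x$. This includes the case where $p$ lies on a constant component, because stability then forces at least two branches. By Lelong's inequality, the area of $u$ would be at least $2a$. So $\sigma$ has no zero.
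\end{proof}

The perturbation will use two classical facts about $\PP^1$. First, the form $dp\,dq/(p-q)^2$ is M\"obius invariant. So, when $p$ and $q$ are smooth points of the same component, there is a canonical isomorphism
\begin{equation}\label{eq:square}
\Lambda^{2}\cong T_p^*\PP^1\otimes T_q^*\PP^1,
\end{equation}
which extends across $p=q$. Second, for a local holomorphic form $h\,dz$, the Rankin--Cohen bracket
\begin{equation}\label{eq:RC}
\theta_j(h\,dz)=\sum_{r+s=2j}(-1)^r\binom{2j+1}{r}\binom{2j+1}{s}h^{(r)}h^{(s)}\,(dz)^{2j+2}
\end{equation}
is unchanged by M\"obius changes of the coordinate $z$; see \cite[\S7]{Coh}. At a point where $h$ vanishes to order exactly $j$, only the term $r=s=j$ survives. So $\theta_j$ is non-zero there.

\subsection{Proof of Theorem~\ref{thm:width}}

The first assertion is the case $m=k_1=1$ of Theorem~\ref{thm:ellipsoids}. Let $C$ be very free and singular, put $E=\int_C\omega$, and suppose that $E<2w_G(X,\omega)$. Then:
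\begin{itemize}
\item[(a)] every free curve has area greater than $E/2$;
\item[(b)] every free curve $C'$ of area at most $E$ satisfies $c_1(C')\leq n+1$.
\end{itemize}
Indeed, (a) follows from the first assertion. For (b), Theorem~\ref{thm:exact} for $\PP^n$ gives $w_{n+1}(B(a))=2a$. So $c_1(C')\geq n+2$ would imply $2w_G\leq w_{n+1}(X)\leq E$.

The normalization $u_0$ of $C$ is constant on a divisor $p+q$ of degree two, possibly with $p=q$. Since $H^1(u_0^*T_X(-p-q))=0$, restriction of maps to this divisor is a submersion at $u_0$. After a small deformation, we may thus assume that $x=u_0(p)$ is general, so that every rational curve through $x$ is free. Fix a holomorphic chart $\zeta$ at $x$. The same submersion shows that $(u_0,p,q)$ is a transverse zero of $\sigma$.

Let $\mathcal C$ be the union of the spaces $\MM_{1,1}(A,J_0)$ with $0<\int_A\omega\leq E$, where $J_0$ is the complex structure. It is compact. By (a), each element of $\mathcal C$ has exactly one non-constant component through $x$, and this component is simple. By stability, no constant component is mapped to $x$. Therefore, when $u(q)=x$, both $p$ and $q$ are smooth points of this component. This condition is open. By compactness, it holds on
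$$
\mathcal V=\{(u,p,q)\in\mathcal C: u(q)\in B\}
$$
for a small closed ball $B$ about $x$. Deleting all the other components takes an element of $\mathcal V$ to an irreducible element of $\mathcal V$, which we call its \emph{main part}.

Apply \eqref{eq:RC} to the forms $d(\zeta_l\circ u)$ on the main part. At each of the points $p$ and $q$, one of these brackets is non-zero. By compactness, finitely many brackets suffice on all of $\mathcal V$. Raise them to powers of a common weight $M$, and multiply a value at $p$ by a value at $q$ in all possible ways. By \eqref{eq:square}, we obtain continuous sections $s_\alpha$ of $\Lambda^{2M}$ on $\mathcal V$ with no common zero. For a complex matrix $\varepsilon$, put
$$
\sigma^\varepsilon=\Big(\sigma_l^{2M}+\sum_\alpha\varepsilon_{l\alpha}s_\alpha\Big)_{1\leq l\leq n}.
$$
This section depends only on the main part. For small $\varepsilon$, it has no zero with $u(q)\in\partial B$. So, in each class $A$ with $c_1(A)=n+1$, its localized Euler class has the value $(2M)^n\delta_A$.

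The irreducible elements of class $A$ with $u(q)$ in the interior of $B$ form a complex manifold of dimension $c_1(A)-1$. The section $\sigma^\varepsilon$ is holomorphic on it. Take $\varepsilon$ small and general. Since the $s_\alpha$ have no common zero, Sard's theorem makes $\sigma^\varepsilon$ transverse to the zero section, both on these manifolds and on their divisors $\{p=q\}$. In view of (b), every irreducible zero then has $c_1(A)=n+1$, is isolated, and has $p\neq q$.

Such zeros exist. Indeed, by (b), the transverse zero $(u_0,p,q)$ of $\sigma$ lies in a manifold of dimension $n$. It is an isolated zero of the holomorphic section $\sigma^0$, and so it persists under small perturbations.

Choose a zero of $\sigma^\varepsilon$ of least area, and let $A$ be its class. The main part of a zero is again a zero. Hence all zeros of class $A$ are irreducible. They form a non-empty finite set, and each contributes $+1$ by (V2). Thus $\delta_A>0$. Since $\int_A\omega\leq E$, this contradicts Lemma~\ref{lem:vanish}. \qed

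\section{Upper bounds for toric varieties}\label{sec:toric}

We now prove Theorem~\ref{thm:toric} by writing down the required curves, and then compare our results with the literature.

\subsection{Proof of Theorem~\ref{thm:toric}}

Let $\lambda_v$ be the one-parameter subgroup of the torus $T$ associated with $v\in N$. As in \cite[\S3]{BCF}, we use the maps
$$
u(z)=g\prod_j\lambda_{v_j}(z-c_j),
$$
with $g\in T$ and distinct $c_j\in\CC$. They extend to $\PP^1$, and $u(\infty)=g$. Write $v_j=\sum_\rho b_\rho\eta_\rho$ in a cone containing $v_j$. Then $u$ meets $D_\rho$ at $c_j$ with multiplicity $b_\rho$. Hence the area of $u$ is $\sum_j\kappa(v_j)$.

(1) Take $g=1$ and $c_j=e^{2\pi it_j}$. Since $\sum_jv_j=0$ and $\sum_jt_jv_j\in N$, we have $u(0)=u(\infty)=1$. Varying the $c_j$ fixes $u(\infty)$ and moves $u(0)$ in all directions, so $u^*T_X$ is ample.

Write $u=u'\circ\pi$ with $u'$ simple. The contact vectors of $u'$ with the toric boundary span $N_{\mathbb R}$ and have sum zero. So $u'$ meets the boundary in at least $n+1$ points of $\PP^1$. As $u$ meets it in exactly $n+1\geq3$ points, $\pi$ is totally ramified over at least three points, and so has degree one. The image of $u$ is thus a very free curve which is singular at $1\in T$. Theorem~\ref{thm:width}(2) applies.

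(2) Put $p_1=\infty$ and fix distinct $p_2,\dots,p_m\in\CC$. Assign one of the $m-1$ bases to each $p_i$ with $i\geq2$, and choose the corresponding $c_j$ very close to $p_i$. The derivative of $\log u(p_i)$ with respect to $c_j$ is $v_j/(c_j-p_i)$. After rescaling its columns, the matrix of these derivatives is close to an invertible block diagonal matrix. So $(g,c)\mapsto(u(p_1),\dots,u(p_m))$ is a submersion at such a point. Hence one of the maps $u$ passes through a general $m$-tuple. Its image is $m$-free, and Theorem~\ref{thm:ellipsoids} applies with all $k_i=1$. \qed

\subsection{Comparison with previous results}

\subsubsection{The bounds of \cite{BCF}}

For a toric manifold, the best bound \eqref{eq:BCF} is the lattice width of the momentum polytope $P$; see \cite[\S3]{BCF}. It was known that the volume bound can be smaller \cite[Example 5.6]{HLS}. Theorem~\ref{thm:width} can improve on both.

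\begin{example}\label{ex:half}
Let $n\geq2$ and let $p$ be the least prime greater than $n$, so that $p<2n$. Let $v_0,\dots,v_n$ be the images of the standard basis in $N'=\ZZ^{n+1}/\ZZ(1,\dots,1)$. Put
$$
N=N'+\ZZ\sum_j\frac jp\,v_j,\qquad\Delta=\Big\{y:\langle y,v_j\rangle\geq-\frac1{n+1}\text{ for all }j\Big\}.
$$
The width of $\Delta$ in the direction $\sum_jt_jv_j$ is $\max t_j-\min t_j$. It is at least $1$ for non-zero vectors of $N'$. For vectors of $N\setminus N'$, the $t_j$ can be taken to be $n+1$ distinct multiples of $1/p$. So the lattice width of $\Delta$ is $n/p$. Since $N'$ has index $p$ in $N$, we also have $n!\operatorname{vol}(\Delta)=1/p$.

Let $P$ be a Delzant polytope for $N$, obtained from $\Delta$ by very small cuts. Recall that $\kappa(v)=-\min_{y\in P}\langle y,v\rangle$. As $P$ tends to $\Delta$, the bound \eqref{eq:BCF}, the volume bound and the bound of Theorem~\ref{thm:toric}(1) tend respectively to
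$$
\frac np,\qquad p^{-1/n},\qquad\frac12 .
$$
The last number is strictly the smallest, since $p<2n\leq2^n$. The first two tend to $1$ as $n\to\infty$.
\end{example}

\subsubsection{Local tangency constraints}

McDuff and Siegel compute their capacities for four-dimensional convex toric domains. On a closed semipositive manifold, they bound them by the area of any class with a non-zero tangency invariant \cite{MS24}. Algebraic curves on toric surfaces are used for related upper bounds in \cite{CW}. In real dimension four, positivity of such counts and the resulting obstructions for ellipsoids are established in \cite{MS21,MS23}. Theorem~\ref{thm:curves} holds on every compact K\"ahler manifold, and it does not assume that any invariant of the class $[C]$ is non-zero. For related work on point descendants of Fano manifolds, see \cite{PD}. For bounds on the Gromov width by scalar curvature, see \cite{Tsi}.

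A free curve in $X$ stays free in the product of $X$ with a complex torus, and every compact subset of $\CC^r$ embeds into a large torus. So Theorem~\ref{thm:ellipsoids} has the following consequence.

\begin{corollary}
Let $C$ be a free rational curve in a compact K\"ahler manifold $(X,\omega)$, and put $k=c_1(C)-1$. If the ellipsoid $E(a/k,a,\dots,a)\subset\CC^{n+r}$ embeds symplectically into $X\times\CC^r$, then $a\leq\int_C\omega$.
\end{corollary}

For $X=\PP^2$, curves of large degree give back the sharp obstruction of Hind and Kerman \cite{HK}. See \cite{Fai} for other obstructions to stabilized embeddings in higher dimensions.

\subsubsection{Points of higher multiplicity}

On rational surfaces, exceptional curves on the blowup give bounds in which the area is divided by an arbitrary multiplicity \cite{MP}. The interest of Theorem~\ref{thm:width}(2) therefore lies in dimension $n\geq3$, where the invariants of blowups need not be enumerative \cite{Gat}. Singular curves in minimal families were studied by Kebekus \cite{Keb}.

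It is natural to ask whether $w_G(X,\omega)\leq\frac1m\int_C\omega$ for every $m$-free rational curve with $m$ branches through one point. We have proved this for $m=1$, and for $m=2$ when the curve is very free. We do not know it for $m\geq3$. In that range the marked points can lie on different components, where \eqref{eq:square} is no longer available.

\end{document}
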